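# Strictification in the slice: a short proof of the Power–Lack theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the strictification theorem for pseudoalgebras, in the monadic and operadic forms stated by Guillou, May, Merling and Osorno. The three axioms of a pseudoalgebra $X$ are the three laws of a *strict* 2-monad on the pseudo-slice over $X$. In that slice, 2-cells into $X$ and into its strictification are unique. The coherence conditions for the equivalence between them therefore hold automatically.

## 1. Known results and what is new

Let $(T,\mu,\eta)$ be a 2-monad on a 2-category $\mathcal K$. Write $\mathrm{Alg}$ for the 2-category of strict algebras and strict maps, and $\mathrm{PsAlg}$ for that of pseudoalgebras and pseudomorphisms. In both, the 2-cells are the algebra 2-cells. The main theorems of [GMMO] are the following.

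**Theorem A** (Power, Lack; [GMMO, Theorem 0.1]). *Suppose $\mathcal K$ has a rigid enhanced factorization system $(\mathcal E,\mathcal M)$ and $T$ preserves $\mathcal E$. Then the inclusion $\mathrm{Alg}\to\mathrm{PsAlg}$ has a left 2-adjoint, and the components of the unit are equivalences in $\mathrm{PsAlg}$.*

**Theorem B** ([GMMO, Theorem 0.2]). *The same conclusion holds for algebras and pseudoalgebras over an operad $\mathcal O$ in the 2-category $\mathbf{Cat}(\mathcal V)$ of internal categories.*

The hypotheses are recalled in §5.

**Previous proofs.** Power [P] constructed the equivalent strict algebra by factoring the action. Lack [L, Theorem 4.10] proved its universal property. Their argument is the simplest earlier proof I know, and [GMMO, §§4–5] gives an expanded account of it. Later treatments invoke it [CG, §13] or make it explicit in a special case [GMMO2, §8].

**What is new.** The contribution is a simpler proof, which also needs weaker hypotheses. Call a 1-cell $m$ *fully faithful* if every functor $\mathcal K(A,m)$ is so. Consider the following property of a 1-cell $d\colon A\to B$.

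> **(U)** For every $u\colon B\to Y$ and every invertible $\lambda\colon v\Rightarrow ud$, there is exactly one pair $(w,\lambda')$ with $\lambda'\colon w\Rightarrow u$ invertible, $wd=v$ and $\lambda'd=\lambda$.

We call $\lambda'$ the *extension* of $\lambda$ along $d$. Uniqueness has this consequence.

> **(U₀)** If $d$ has (U), $\rho$ is invertible and $\rho d$ is an identity, then $\rho$ is an identity.

**Theorem 1.** *Let $T$ be any 2-monad. Let $X$ be a pseudoalgebra whose action factors as*
$$TX\xrightarrow{\ e\ }S\xrightarrow{\ m\ }X,$$
*where $m$ is fully faithful and $e$, $Te$, $T^2e$ have (U). Then $S$ carries a strict algebra structure, and $k=e\eta\colon X\to S$ a pseudomorphism structure, such that:*

1. *$k$ is an equivalence in $\mathrm{PsAlg}$;*
2. *for every strict algebra $Z$, the functor $k^*\colon \mathrm{Alg}(S,Z)\to\mathrm{PsAlg}(X,Z)$ is an isomorphism.*

Theorems A and B follow quickly. The table shows what is saved.

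| Task | In [GMMO, §§4–5] | Here |
|---|---|---|
| $S$ is strict | comparison of pasting diagrams | two equations between 1-cells |
| $m$ is a pseudomorphism | comparison of pasting diagrams | automatic |
| $k$ is a pseudomorphism inverse to $m$ | adjoint equivalences and doctrinal adjunction [K1], with diagram chases omitted | automatic |
| Universal property | a lemma strictifying pseudomorphisms, then a sketched argument | one extension and one line of calculation |
| Internal categories | four propositions establishing a rigid enhanced factorization system | the factorization and one conjugation formula |

The only added ingredient is §3. No coherence, transport-of-structure or doctrinal adjunction theorem is used.

**Credit.** The factorization of the action is Power's idea. Lack observed that rigidity is needed only for that one factorization; see [S, §4]. Lifting a monad to the slice over a strict algebra is classical, and lax slices are a familiar tool [K2, SZ]. I claim novelty only for using such a lifting to prove strictification, and for the resulting formulation of Theorem 1.

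## 2. Conventions

Juxtaposition denotes composition or whiskering. It binds more tightly than vertical composition, written "$\cdot$". Both are read from right to left. A 2-functor applies only to the symbol or bracket immediately following it. We omit the subscripts on $\eta$ and $\mu$.

A *pseudoalgebra* is a 1-cell $x\colon TX\to X$ with invertible 2-cells $\upsilon\colon 1\Rightarrow x\eta$ and $\varphi\colon x\,Tx\Rightarrow x\mu$ satisfying
$$\varphi\eta\cdot\upsilon x=1,\qquad \varphi\,T\eta\cdot x\,T\upsilon=1,\qquad \varphi\mu\cdot\varphi\,T^2x=\varphi\,T\mu\cdot x\,T\varphi. \tag{A}$$

A *pseudomorphism* $(X,x)\to(Y,y)$ is a 1-cell $f$ with an invertible *constraint* $\bar f\colon y\,Tf\Rightarrow fx$ satisfying
$$\bar f\eta\cdot\upsilon_Yf=f\upsilon_X,\qquad f\varphi_X\cdot\bar f\,Tx\cdot y\,T\bar f=\bar f\mu\cdot\varphi_Y\,T^2f. \tag{M}$$
A composite $gf$ has constraint $g\bar f\cdot\bar g\,Tf$. An algebra or morphism is *strict* if its structural 2-cells are identities.

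An *algebra 2-cell* is a 2-cell $\rho\colon f\Rightarrow g$ satisfying
$$\rho x\cdot\bar f=\bar g\cdot y\,T\rho. \tag{C}$$

In [GMMO] pseudoalgebras are *normal*, meaning $\upsilon=1$. We do not assume this. The normal pseudoalgebras form a full sub-2-category containing the strict algebras, so all our conclusions restrict to them.

## 3. The slice over a pseudoalgebra

Fix a pseudoalgebra $(X,x,\varphi,\upsilon)$. The *pseudo-slice* $\mathcal K/X$ is the following 2-category.

- An object is a pair $(A,a)$ with $a\colon A\to X$.
- A 1-cell $(f,\alpha)\colon(A,a)\to(B,b)$ consists of $f\colon A\to B$ and an invertible $\alpha\colon a\Rightarrow bf$. Composition is $(g,\beta)(f,\alpha)=(gf,\ \beta f\cdot\alpha)$.
- A 2-cell $(f,\alpha)\Rightarrow(f',\alpha')$ is a 2-cell $\rho\colon f\Rightarrow f'$ with $b\rho\cdot\alpha=\alpha'$.

**Lemma 2.**

(a) *If $m\colon S\to X$ is fully faithful, there is exactly one 2-cell between any two parallel 1-cells into $(S,m)$, and it is invertible.*

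(b) *If $d$ has (U) in $\mathcal K$, then any 1-cell $(d,\delta)$ has (U) in $\mathcal K/X$.*

*Proof.* (a) The equation $m\rho=\alpha'\cdot\alpha^{-1}$ has a unique solution. The 2-cell in the opposite direction is its inverse, by uniqueness.

(b) Let $\lambda\colon(v,\alpha)\Rightarrow(u,\beta)(d,\delta)$ be an invertible 2-cell between 1-cells into $(C,c)$. Let $\lambda'\colon w\Rightarrow u$ be its extension in $\mathcal K$. Exactly one $\omega$ makes $\lambda'$ a 2-cell $(w,\omega)\Rightarrow(u,\beta)$, namely $\omega=(c\lambda')^{-1}\cdot\beta$. It satisfies
$$\omega d\cdot\delta=(c\lambda)^{-1}\cdot\beta d\cdot\delta=\alpha,$$
so $(w,\omega)(d,\delta)=(v,\alpha)$. ∎

**Lemma 3.** *The formulas*
$$\hat T(A,a)=(TA,\ x\,Ta),\qquad \hat T(f,\alpha)=(Tf,\ x\,T\alpha),\qquad \hat T\rho=T\rho,$$
$$\hat\eta_{(A,a)}=(\eta,\ \upsilon a),\qquad \hat\mu_{(A,a)}=(\mu,\ \varphi\,T^2a)$$
*define a strict 2-monad on $\mathcal K/X$.*

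*Proof.* Since $T$ and whiskering by $x$ preserve composites and identities, $\hat T$ is a 2-functor. The remaining equations hold on first components and on 2-cells because they hold for $T$. We check second components.

Naturality of $\hat\eta$ and $\hat\mu$ at $(f,\alpha)$ reads
$$x\eta\alpha\cdot\upsilon a=\upsilon bf\cdot\alpha,\qquad x\mu\,T^2\alpha\cdot\varphi\,T^2a=\varphi\,T^2(bf)\cdot x\,Tx\,T^2\alpha.$$
Both are instances of the interchange law.

The second components of $\hat\mu\hat\eta$ and $\hat\mu\,\hat T\hat\eta$ are
$$(\varphi\eta\cdot\upsilon x)\,Ta\qquad\text{and}\qquad(\varphi\,T\eta\cdot x\,T\upsilon)\,Ta.$$
Those of $\hat\mu\hat\mu$ and $\hat\mu\,\hat T\hat\mu$ are
$$(\varphi\mu\cdot\varphi\,T^2x)\,T^3a\qquad\text{and}\qquad(\varphi\,T\mu\cdot x\,T\varphi)\,T^3a.$$
So the three monad laws are the three axioms (A). ∎

Put $\hat X=(X,1)$, so that $\hat T\hat X=(TX,x)$, and put $\hat x=(x,1)\colon\hat T\hat X\to\hat X$. Then
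$$\hat x\hat\eta=(x\eta,\upsilon),\qquad \hat x\,\hat T\hat x=(x\,Tx,1),\qquad \hat x\hat\mu=(x\mu,\varphi).$$
Thus $\upsilon$ and $\varphi$ are 2-cells of the slice, and by (A) they make $\hat X$ a $\hat T$-pseudoalgebra.

The projection $\mathcal K/X\to\mathcal K$ commutes strictly with the two 2-monads. It therefore preserves strict algebras, pseudoalgebras, pseudomorphisms, algebra 2-cells and their composites. It sends $\hat X$ to the given pseudoalgebra $X$.

## 4. Proof of Theorem 1

In the slice, put
$$\hat S=(S,m),\qquad \hat e=(e,1)\colon\hat T\hat X\to\hat S,\qquad \hat m=(m,1)\colon\hat S\to\hat X,\qquad \hat k=\hat e\hat\eta.$$
Lemma 2(a) applies to both $\hat S$ and $\hat X$. By Lemma 2(b), the 1-cells $\hat e$, $\hat T\hat e$ and $\hat T^2\hat e$ have (U).

### Step 1. The strict algebra

The 1-cells $\hat e\hat\mu$ and $(\hat k\hat x\,\hat T\hat m)\,\hat T\hat e$ into $\hat S$ are parallel, hence isomorphic. Extending the isomorphism along $\hat T\hat e$ gives a 1-cell $\hat s\colon\hat T\hat S\to\hat S$ with
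$$\hat s\,\hat T\hat e=\hat e\hat\mu.$$
Naturality and the monad laws now give
$$\hat s\hat\eta\hat e=\hat e\hat\mu\hat\eta=\hat e,\qquad
\hat s\,\hat T\hat s\,\hat T^2\hat e=\hat e\hat\mu\,\hat T\hat\mu=\hat e\hat\mu\hat\mu=\hat s\hat\mu\,\hat T^2\hat e.$$

We may cancel $\hat e$ and $\hat T^2\hat e$. Indeed, suppose $d$ has (U) and $wd=w'd$ for 1-cells $w,w'$ into $\hat S$. The unique isomorphism $w\Rightarrow w'$ restricts along $d$ to an identity by Lemma 2(a). It is therefore an identity by (U₀).

Hence $\hat s\hat\eta=1$ and $\hat s\,\hat T\hat s=\hat s\hat\mu$, so $(\hat S,\hat s)$ is a strict algebra.

### Step 2. The equivalence

By Lemma 2(a), there are unique invertible constraints for $\hat m$ and $\hat k$, and unique isomorphisms $1\cong\hat m\hat k$ and $\hat k\hat m\cong1$. They satisfy (M) and (C), because each of these axioms equates parallel 2-cells between 1-cells into $\hat S$ or $\hat X$. So $\hat k$ and $\hat m$ are inverse equivalences of $\hat T$-pseudoalgebras.

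By uniqueness again, the isomorphism $1\Rightarrow\hat m\hat k=\hat x\hat\eta$ is $\upsilon$. Likewise the constraint $\hat x\,\hat T\hat m\Rightarrow\hat m\hat s$ restricts along $\hat T\hat e$ to $\varphi\colon\hat x\,\hat T\hat x\Rightarrow\hat x\hat\mu$.

Now project to $\mathcal K$. We obtain a strict algebra $(S,s)$ and inverse equivalences $k,m$ in $\mathrm{PsAlg}$, which proves (1). Moreover $\upsilon\colon1\Rightarrow mk$ is an algebra 2-cell, and
$$s\,Te=e\mu,\qquad \bar m\,Te=\varphi,\qquad s\,Tk=e\mu\,T\eta=e. \tag{$*$}$$

### Step 3. The universal property

Let $(Z,z)$ be a strict algebra. Since $k$ is an equivalence and $\mathrm{Alg}(S,Z)$ is a full subcategory of $\mathrm{PsAlg}(S,Z)$, the functor $k^*$ is fully faithful. It remains to show that it is bijective on objects.

*Injectivity.* Suppose $g,g'$ are strict and $gk=g'k$ as pseudomorphisms. Full faithfulness gives an invertible algebra 2-cell $\rho\colon g\Rightarrow g'$ with $\rho k=1$. By $(*)$ and (C),
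$$\rho e=\rho s\,Tk=z\,T(\rho k)=1.$$
So $\rho$ is an identity by (U₀), and $g=g'$.

*Surjectivity.* Let $f\colon X\to Z$ be a pseudomorphism. Extend $\bar f\colon z\,Tf\Rightarrow fme$ along $e$ to an isomorphism $\gamma\colon g\Rightarrow fm$. Define an invertible 2-cell $\bar g\colon z\,Tg\Rightarrow gs$ by
$$\gamma s\cdot\bar g=f\bar m\cdot\bar f\,Tm\cdot z\,T\gamma. \tag{$**$}$$
Restrict this equation along $Te$. Using $\gamma e=\bar f$ and $(*)$, and then (M), we get
$$\bar f\mu\cdot\bar g\,Te=f\varphi\cdot\bar f\,Tx\cdot z\,T\bar f=\bar f\mu.$$
Thus $\bar g\,Te$ is an identity, and so is $\bar g$ by (U₀). Hence $g$ is a strict map, and $(**)$ says that $\gamma$ is an algebra 2-cell.

Finally, (M) gives $\gamma k=\bar f\eta=f\upsilon$. This one invertible 2-cell is therefore an algebra 2-cell both $gk\Rightarrow fmk$ and $f\Rightarrow fmk$. By (C), an invertible algebra 2-cell and the constraint of its target determine the constraint of its source. So $gk=f$ as pseudomorphisms. ∎

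## 5. Proofs of Theorems A and B

It suffices to check the hypothesis of Theorem 1 for every pseudoalgebra $X$. Indeed, put $\mathrm{St}\,X=S$. The isomorphisms $k^*$ are 2-natural in $Z$, being given by precomposition. As with any family of universal arrows, they define a left 2-adjoint with unit $k$. Its action on hom-categories is
$$\mathrm{PsAlg}(X,Y)\xrightarrow{(k_Y)_*}\mathrm{PsAlg}(X,\mathrm{St}\,Y)\xrightarrow{(k_X^*)^{-1}}\mathrm{Alg}(\mathrm{St}\,X,\mathrm{St}\,Y).$$

### Proof of Theorem A

We use these parts of the definition of a rigid enhanced factorization system [GMMO, Definition 4.1].

- **(F1)** Every 1-cell factors as $me$ with $e\in\mathcal E$ and $m\in\mathcal M$. Both classes contain the isomorphisms.
- **(F2)** Given $e\in\mathcal E$, $m\in\mathcal M$ and an invertible $\alpha\colon ue\Rightarrow mv$, there is a unique pair $(w,\beta)$ with $\beta\colon u\Rightarrow mw$ invertible, $we=v$ and $\beta e=\alpha$.
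- **(F3)** If $m\in\mathcal M$ and $mk\cong1$, then $km\cong1$.

Factor $x=me$ by (F1). Since $me\eta=x\eta\cong1$, (F3) shows that $m$ is an equivalence, hence fully faithful. The case of (F2) in which the $\mathcal M$-map is an identity says, after inverting the 2-cells, that every member of $\mathcal E$ has (U). This includes $e$, $Te$ and $T^2e$. ∎

### Proof of Theorem B

We work in the setting of [GMMO, §§2.2–2.3]. The category $\mathcal V$ has finite limits, $\mathcal V$ and $\mathbf{Cat}(\mathcal V)$ have colimits, and $\mathcal O(0)=*$. The operad has an associated 2-monad
$$\mathbb OA=\int^{n\in\Lambda}\mathcal O(n)\times A^n$$
on the 2-category $\mathcal K=\mathbf{Cat}(\mathcal V_*)$ of based internal categories. Here $\Lambda$ is the category of finite sets and injections. The operadic definitions of [GMMO] spell out, arity by arity, the normal $\mathbb O$-pseudoalgebras with their pseudomorphisms and 2-cells.

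We need three elementary facts. The first and third are standard and are argued as in [GMMO]. Formulas are written with generalized elements, so they make sense in $\mathcal V_*$. Call an internal functor *bijective on objects* if its object map is an isomorphism.

**(i)** *Every functor $x\colon A\to X$ factors as $me$, with $e$ bijective on objects and $m$ fully faithful.*

Let $\mathrm{Ob}\,S=\mathrm{Ob}\,A$. Let $\mathrm{Mor}\,S$ be the pullback consisting of triples $(a,a',h\colon xa\to xa')$, composed as in $X$. Let $e$ send $j\colon a\to a'$ to $(a,a',xj)$, and let $m$ send $(a,a',h)$ to $h$. For functors $p,q$ into $S$, a transformation $\tau\colon mp\Rightarrow mq$ has the unique lift $c\mapsto(pc,qc,\tau_c)$.

**(ii)** *A functor $d\colon A\to B$ that is bijective on objects has (U).*

Identify $\mathrm{Ob}\,A$ with $\mathrm{Ob}\,B$. An extension $\lambda'\colon w\Rightarrow u$ of $\lambda\colon v\Rightarrow ud$ must have the same components as $\lambda$. This forces $w=v$ on objects, and naturality forces
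$$w(h)=\lambda_{b'}^{-1}\circ u(h)\circ\lambda_b\qquad\text{for }h\colon b\to b'.$$
This formula defines a functor for which $\lambda'$ is natural. Naturality of $\lambda$ gives $wd=v$.

**(iii)** *$\mathbb O$ preserves functors that are bijective on objects.*

The functor $\mathrm{Ob}\colon\mathbf{Cat}(\mathcal V)\to\mathcal V$ preserves products. It also preserves colimits, since the indiscrete category functor is its right adjoint. Thus
$$\mathrm{Ob}\,\mathbb OA\cong\int^{n}\mathrm{Ob}\,\mathcal O(n)\times(\mathrm{Ob}\,A)^n$$
naturally in $A$. The right side is a functor of the based object $\mathrm{Ob}\,A$, so it preserves isomorphisms.

Now factor the action of a pseudoalgebra by (i). By (iii) and (ii), the functors $e$, $\mathbb Oe$ and $\mathbb O^2e$ have (U), so Theorem 1 applies. ∎

### The equivariant case

Take $\mathcal V$ to be $G$-sets or $G$-spaces, and take $\mathcal O$ to be the permutativity operad $\mathcal P_G$. Its algebras and pseudoalgebras are by definition the genuine permutative and genuine symmetric monoidal $G$-categories. Theorem B then gives [GMMO, Corollary 0.4]: every genuine symmetric monoidal $G$-category has a universal, equivalent, genuine permutative $G$-category.

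The unit induces a $G$-homotopy equivalence of classifying spaces. For finite $G$, composing $\mathrm{St}$ with the infinite loop space machine of [GM, §4.5] therefore gives [GMMO, Theorem 0.5], exactly as in that paper.
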